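\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}

\title[Null-controllability of Ornstein-Uhlenbeck equations]{An elementary proof of the null-controllability of non-autonomous Ornstein-Uhlenbeck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Beauchard and Pravda-Starov: under a Kalman type condition at time $T>0$, a non-autonomous Ornstein-Uhlenbeck equation is null-controllable in time $T$ from any open set containing a ball of fixed radius near each point. The control is written explicitly in terms of translates of the state. The binomial formula takes the place of the spectral inequality, and neither duality nor frequency cutoffs are needed.
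\end{abstract}

\maketitle

\section{Introduction}

\subsection{Null-controllability of Ornstein-Uhlenbeck equations}
This note is concerned with the control system
\begin{equation}\label{syst}
\left\lbrace \begin{array}{l}
\partial_tf(t,x)-P(t)f(t,x)=u(t,x)\un_{\omega}(x), \quad x \in \rr^n,\\
f|_{t=0}=f_0 \in L^2(\rr^n),
\end{array}\right.
\end{equation}
where $\omega \subset \rr^n$ is the control set and
$$P(t)=\frac{1}{2}\Tr\big(A(t)A(t)^T\nabla_x^2\big)+\big\langle B(t)x,\nabla_x\big\rangle$$
is a non-autonomous Ornstein-Uhlenbeck operator. The coefficients $A,B$ belong to $C^{\infty}(I,M_n(\rr))$, for an open interval $I \ni 0$. Solutions are understood in the mild sense, see \eqref{mild} below. We identify $L^2(\omega)$ with the space of functions in $L^2(\rr^n)$ vanishing almost everywhere outside $\omega$.

\begin{definition}[Null-controllability]
We call \eqref{syst} \emph{null-controllable from $\omega$ in time $T$} when every $f_0 \in L^2(\rr^n)$ admits a control $u \in L^2((0,T),L^2(\omega))$ for which $f(T)=0$.
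\end{definition}

The geometric assumption on the control set is
\begin{equation}\label{geom}
\exists \delta,r>0,\ \forall y \in \rr^n,\ \exists y' \in \omega, \quad B(y',r) \subset \omega \ \text{ and } \ |y-y'|<\delta.
\end{equation}
It appears in the work of Miller~\cite{Miller05} on the heat equation and of Le Rousseau and Moyano~\cite{LRM} on the Kolmogorov equation. Beauchard and Pravda-Starov showed that it suffices for hypoelliptic Ornstein-Uhlenbeck equations, both with constant coefficients~\cite{BPS1} and with time-dependent ones~\cite{BPS}. The proof in~\cite{BPS} has four parts: a reduction to an observability estimate by duality, a lower bound for a controllability Gramian, the spectral inequality of~\cite{LRM}, which rests on Carleman estimates, and an induction over frequencies adapted from Lebeau and Robbiano~\cite{LR}.

Later works replace the induction by a telescoping series, in the manner of Miller~\cite{Miller10}. This is done by Beauchard, Egidi and Pravda-Starov~\cite{BEPS}, who also allow thick and moving control sets, and by Bombach, Gabel, Seifert and Tautenhahn~\cite{BGST}. Gabel and Seelmann~\cite{GS} streamlined the abstract argument, and Marbach~\cite{Marbach} gives a recent account of such time iterations. All these approaches take a spectral inequality as an input. For thick sets it is supplied by Kovrijkine's theorem~\cite{Kov}, whose proof combines Bernstein's inequality, a selection of good cubes, estimates for holomorphic functions and the Remez inequality.

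\subsection{Statement of the main result}
Define matrices $\tilde{A}_k \in C^{\infty}(I,M_n(\rr))$ by
$$\tilde{A}_0=A, \qquad \tilde{A}_{k+1}=\frac{d}{dt}\tilde{A}_k+B\tilde{A}_k, \quad k \geq 0.$$
Our purpose is to give a simple proof of the following result, which is~\cite[Theorem~1.3]{BPS}.

\begin{theorem}\label{main}
Let $\omega \subset \rr^n$ be an open set satisfying \eqref{geom}. Assume that $T \in I$ is positive and that the Kalman type condition
\begin{equation}\label{kalman}
\Span\{\tilde{A}_k(T)x : \ x \in \rr^n,\ k \geq 0\}=\rr^n
\end{equation}
holds. Then \eqref{syst} is null-controllable from $\omega$ in every time $T' \in I$ with $T' \geq T$.
\end{theorem}

The idea is to move the state into $\omega$, cancel it there, and let the diffusion destroy the error. Suppose that translation by a vector $a$ carries a piece of the state well inside $\omega$. Let $S$ be the translation by $a/N$, and expand
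$$\mathrm{Id}=\big(S+(\mathrm{Id}-S)\big)^N=\sum_{k=0}^N\binom{N}{k}S^{N-k}(\mathrm{Id}-S)^k.$$
The terms with $k/N$ small involve only translations close to $a$, so they send that piece into $\omega$. Their total norm is at most $3^N$. The other terms are finite differences of high order. After Gaussian smoothing, their sum is smaller than any exponential in $N$. The gain thus beats the cost, and repeating the operation on shrinking time intervals brings the state to zero.

The proof uses no external result beyond the Plancherel theorem and elementary calculus. Several of its ingredients are known. The formula for the evolution system and the use of a polynomial lower bound for the Gramian come from~\cite{BPS}. Obtaining such a bound by rescaling a Taylor expansion is classical, see Seidman~\cite{Seidman} for constant coefficients. Alternating control and free decay on shrinking intervals is the scheme of~\cite{LR}. Polynomial interpolation is a familiar way to propagate smallness for analytic functions, see for instance~\cite{AE}. Truncated binomial expansions also give the maximally flat polynomials of wavelet theory~\cite{Daub}, and we estimate the tail by Chernoff's device. What is new, to our knowledge, is the construction in Lemma~\ref{transfer} and its direct use as a control.

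\begin{remark}
The control built below is linear in $f_0$ and satisfies $\sup_t\|u(t)\|_{L^2} \leq C\|f_0\|_{L^2}$. If \eqref{kalman} holds with $k \leq m$, the proof only needs $A \in C^m$ and $B \in C^{\max(m-1,0)}$, to be compared with $A \in C^{2m+1}$ and $B \in C^{2m}$ in~\cite[Remark~1]{BPS}.
\end{remark}

\subsection{Outline of the work}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main}. The appendix (Section~\ref{appendix}), which that proof does not use, shows that the method also applies to thick control sets.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We write $\|\cdot\|$ for the norm of $L^2(\rr^n)$ and for the associated operator norm. The Fourier multiplier with symbol $b(\xi)$ is denoted by $b(D)$, and $e^{\lambda\Delta}=e^{-\lambda|D|^2}$.

We first solve the free equation. Let $\Phi$ be the invertible matrix solution of $\Phi'=\Phi B$, $\Phi(T)=I_n$, and set $G=\Phi A$. Since $(\Phi\tilde{A}_k)'=\Phi\tilde{A}_{k+1}$, we have
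\begin{equation}\label{jets}
\forall k \geq 0, \quad G^{(k)}(T)=\tilde{A}_k(T).
\end{equation}
The substitution $f(t,x)=F(t,\Phi(t)x)$ turns $\partial_tf=P(t)f$ into $\partial_tF=\frac12\Tr(GG^T\nabla^2F)$, that is, $\partial_t\widehat{F}(t,\eta)=-\frac12|G(t)^T\eta|^2\widehat{F}(t,\eta)$. Hence the free equation has exactly one solution in $C^0([s,T],L^2(\rr^n))$ with a given value $v$ at time $s$. It is $U(t,s)v$, where
\begin{equation}\label{U}
U(t,s)=V(t)\exp\Big(-\frac12\int_s^t|G(\sigma)^TD|^2d\sigma\Big)V(s)^{-1}, \qquad V(t)w=w \circ \Phi(t).
\end{equation}
This family is strongly continuous and satisfies $U(t,s)U(s,s')=U(t,s')$. Its norm is at most
$$M=\sup_{0 \leq s,t \leq T}\|V(t)\|\,\|V(s)^{-1}\| \in [1,+\infty).$$
For $u \in L^2((0,T),L^2(\omega))$, the mild solution of \eqref{syst} is the function $f \in C^0([0,T],L^2(\rr^n))$ given by
\begin{equation}\label{mild}
f(t)=U(t,0)f_0+\int_0^tU(t,s)u(s)ds.
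\end{equation}

The first lemma says that, close to time $T$, the free equation damps at least as much as a heat flow.

\begin{lemma}\label{damping}
Under \eqref{kalman}, there exist an integer $m \geq 0$ and constants $c>0$, $0<h_* \leq T/3$ such that
$$\|U(T-h,s)v\| \leq M\big\|e^{ch^{2m+1}\Delta}v\big\|$$
for all $0<h \leq h_*$, $0 \leq s \leq T-2h$ and $v \in L^2(\rr^n)$.
\end{lemma}

\begin{proof}
By \eqref{kalman}, there is an $m$ for which $\eta \mapsto \sum_{k=0}^m|\tilde{A}_k(T)^T\eta|$ is a norm on $\rr^n$. By \eqref{jets} and Taylor's formula,
$$G(T-h\sigma)^T\eta=\sum_{k=0}^m\frac{(-h)^k}{k!}\sigma^k\tilde{A}_k(T)^T\eta+o(h^m)|\eta| \quad \text{as } h \to 0,$$
uniformly in $\sigma \in [1,2]$ and $\eta \in \rr^n$. On the space of $\rr^n$-valued polynomials in $\sigma$ of degree at most $m$, the $L^2(1,2)$ norm is equivalent to the sum of the norms of the coefficients. For $h \leq 1$, the polynomial above therefore has $L^2(1,2)$ norm at least $2c_1h^m|\eta|$, with a constant $c_1>0$. For small $h$ the remainder is absorbed, and
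\begin{equation}\label{gram}
\int_s^{T-h}|G(\sigma)^T\eta|^2d\sigma \geq h\int_1^2|G(T-h\sigma)^T\eta|^2d\sigma \geq c_1^2h^{2m+1}|\eta|^2.
\end{equation}
Since $b(D)V(s)^{-1}=V(s)^{-1}b\big((\Phi(s)^T)^{-1}D\big)$, formula \eqref{U} reads
$$U(T-h,s)=V(T-h)V(s)^{-1}\exp\Big(-\frac12\int_s^{T-h}\big|G(\sigma)^T(\Phi(s)^T)^{-1}D\big|^2d\sigma\Big).$$
As $\Phi$ is bounded on $[0,T]$, the lemma follows from \eqref{gram} with $\eta=(\Phi(s)^T)^{-1}\xi$ and the Plancherel theorem.
\end{proof}

The second lemma moves any function into $\omega$, up to an error that the heat flow makes very small.

\begin{lemma}\label{transfer}
Under \eqref{geom}, there exist constants $C_0 \geq 1$, $\theta>0$ and linear operators $K_N : L^2(\rr^n) \to L^2(\omega)$, $N \geq 1$, such that
\begin{equation}\label{KN}
\|K_N\| \leq C_0^N, \qquad \big\|e^{\lambda\Delta}(\mathrm{Id}-K_N)\big\| \leq \big(C_0(\lambda N)^{-\theta/2}\big)^N \quad \text{whenever } \lambda N \geq 1.
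\end{equation}
\end{lemma}

\begin{proof}
We may assume $r \leq \delta$, and we set $\theta=r/(2\delta)$. Choose $a_1,\dots,a_p \in B(0,\delta)$ such that the balls $B(a_j,r/2)$ cover $B(0,\delta)$. Given $y \in \rr^n$, take $y'$ as in \eqref{geom} and $j$ with $|y'-y-a_j|<r/2$. Then $B(y+a_j,r/2) \subset B(y',r) \subset \omega$. So the $p$ closed sets $\{y : B(y+a_j,r/2) \subset \omega\}$ cover $\rr^n$. Removing overlaps, we get a Borel partition $E_1,\dots,E_p$ of $\rr^n$ with
\begin{equation}\label{partition}
E_j+B(a_j,r/2) \subset \omega.
\end{equation}
Let $(S_jv)(x)=v(x-a_j/N)$, and define
$$K_Nv=\sum_{j=1}^p\ \sum_{0 \leq k \leq \theta N}\binom{N}{k}S_j^{N-k}(\mathrm{Id}-S_j)^k(\un_{E_j}v).$$
The operator $S_j^{N-k}(\mathrm{Id}-S_j)^k$ is a linear combination of the translations by $la_j/N$ with $N-k \leq l \leq N$. For $k \leq \theta N$, these vectors lie at distance at most $\theta|a_j|<r/2$ from $a_j$. Thus $K_Nv \in L^2(\omega)$ by \eqref{partition}. Moreover $\|K_N\| \leq p\sum_{k=0}^N\binom{N}{k}2^k=p3^N$.

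By the binomial formula, summing over all $0 \leq k \leq N$ would give $v$. Therefore $v-K_Nv=\sum_{j=1}^pb_j(D)(\un_{E_j}v)$, where
$$b_j(\xi)=\sum_{\theta N<k \leq N}\binom{N}{k}z^{N-k}(1-z)^k, \qquad z=e^{-ia_j \cdot \xi/N}.$$
We have $|z|=1$ and $|1-z| \leq \delta|\xi|/N$. With $\rho=\sqrt{\lambda N} \geq 1$, it follows that
\begin{equation}\label{tail}
|b_j(\xi)| \leq \rho^{-\theta N}\sum_{k=0}^N\binom{N}{k}\Big(\frac{\rho\delta|\xi|}{N}\Big)^k \leq \rho^{-\theta N}e^{\rho\delta|\xi|} \leq (\lambda N)^{-\theta N/2}e^{\delta^2N/4}e^{\lambda|\xi|^2},
\end{equation}
the last step being $\rho\delta|\xi| \leq \lambda|\xi|^2+\delta^2N/4$. By the Plancherel theorem, \eqref{KN} holds with $C_0=p\max(3,e^{\delta^2/4})$.
\end{proof}

We can now prove Theorem~\ref{main}. It is enough to treat $T'=T$, since a null control on $(0,T)$ can be extended by zero.

\medskip

\noindent
\textit{Step 1: Definition of the control.} With the constants of the two lemmas, set
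$$h_k=3^{-k}, \qquad t_k=T-3h_k, \qquad N_k=h_k^{-2m-2}, \qquad \eps_k=M^2C_0(h_k/c)^{\theta/2}.$$
Note that $t_{k+1}=T-h_k$ and $\eps_k \to 0$. Fix $k_0 \geq 1$ such that $h_k \leq \min(h_*,c)$ and $\eps_k \leq 1$ for all $k \geq k_0$. The control acts on the first half $J_k=[T-3h_k,T-2h_k)$ of each interval $[t_k,t_{k+1})$, $k \geq k_0$. It is given there by
\begin{equation}\label{control}
u(s)=-\frac{1}{h_k}K_{N_k}U(s,t_k)f(t_k) \in L^2(\omega), \qquad s \in J_k,
\end{equation}
and it is zero at all other times. Since $f(t_k)$ depends only on the control before time $t_k$, this defines $u$ and $f$ on $[0,T)$ by induction, and $u$ is continuous on each $J_k$.

\medskip

\noindent
\textit{Step 2: Decay of the state.} The interval $J_k$ has length $h_k$, so \eqref{mild} and \eqref{control} give
$$f(t_{k+1})=\frac{1}{h_k}\int_{J_k}U(t_{k+1},s)(\mathrm{Id}-K_{N_k})U(s,t_k)f(t_k)ds.$$
Apply Lemma~\ref{damping} with $h=h_k$, and then Lemma~\ref{transfer} with $\lambda=ch_k^{2m+1}$, for which $\lambda N_k=c/h_k \geq 1$. We obtain
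$$\|f(t_{k+1})\| \leq M^2\big(C_0(h_k/c)^{\theta/2}\big)^{N_k}\|f(t_k)\| \leq \eps_k^{N_k}\|f(t_k)\|.$$
Since $\eps_k \leq 1$ and $\|f(t_{k_0})\| \leq M\|f_0\|$, this yields
\begin{equation}\label{decay}
\forall k \geq k_0, \quad \|f(t_{k+1})\| \leq M\eps_k^{N_k}\|f_0\|.
\end{equation}

\medskip

\noindent
\textit{Step 3: Conclusion.} We have $h_{k+1}^{-1} \leq N_{k+1} \leq 2^{N_{k+1}}$ and $N_{k+1}=9^{m+1}N_k$. For $s \in J_{k+1}$, it follows from \eqref{KN}, \eqref{control} and \eqref{decay} that
$$\|u(s)\| \leq M(2C_0)^{N_{k+1}}\|f(t_{k+1})\| \leq M^2\big((2C_0)^{9^{m+1}}\eps_k\big)^{N_k}\|f_0\|.$$
The right-hand side tends to zero as $k \to +\infty$, because $\eps_k$ does. Hence $u$ belongs to $L^{\infty}((0,T),L^2(\omega))$. The mild solution is then continuous on $[0,T]$, and \eqref{decay} gives $f(T)=\lim_kf(t_k)=0$. Theorem~\ref{main} is proved. \qed

\section{Appendix: thick control sets}\label{appendix}

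A Borel set $\omega \subset \rr^n$ is \emph{thick} if there are $R,\gamma>0$ with $|\omega \cap B(x,R)| \geq \gamma|B(x,R)|$ for all $x \in \rr^n$. It is shown in~\cite{BEPS}, by means of Kovrijkine's theorem, that Theorem~\ref{main} remains true for such sets. The proof above uses $\omega$ only through Lemma~\ref{transfer}, so the next lemma recovers this extension too. As in~\cite{Kov,AE}, we work along segments that meet $\omega$ often.

\begin{lemma}
The conclusion of Lemma~\ref{transfer} holds for every thick set $\omega$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-n-2}\gamma$, let $\mu$ be the uniform probability measure on $B(0,2R)$, and set
$$\Lambda(x,a)=\{k \in \{1,\dots,N\} : \ x+ka/N \in \omega\}.$$
For each $N/2<k \leq N$, thickness gives $\mu\{a : k \in \Lambda(x,a)\} \geq 2^{-n}\gamma$. The mean of $\#\Lambda(x,\cdot)$ is thus at least $2\theta N$. Since $\#\Lambda(x,a) \leq N$, we get
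$$q(x):=\mu\{a : \#\Lambda(x,a) \geq \theta N\} \geq \theta.$$
Below, $\Lambda$ runs over the subsets of $\{1,\dots,N\}$ with at least $\theta N$ elements; there are at most $2^N$ of them. The functions $v_{a,\Lambda}=\un_{\{x : \Lambda(x,a)=\Lambda\}}v/q$ satisfy $\|v_{a,\Lambda}\| \leq \|v\|/\theta$ and $v=\int\sum_{\Lambda}v_{a,\Lambda}\,d\mu(a)$.

Let $d=\#\Lambda$. The Lagrange weights $w_{\Lambda,k}=\prod_{l \in \Lambda \setminus \{k\}}l/(l-k)$ satisfy $Q(0)=\sum_{k \in \Lambda}w_{\Lambda,k}Q(k)$ for every polynomial $Q$ of degree less than $d$. As the nodes are distinct integers,
$$\sum_{k \in \Lambda}|w_{\Lambda,k}| \leq \sum_{i=0}^{d-1}\frac{N^{d-1}}{i!\,(d-1-i)!}=\frac{(2N)^{d-1}}{(d-1)!} \leq e^{2N}.$$
Define
$$(K_Nv)(x)=\int\sum_{\Lambda}\sum_{k \in \Lambda}w_{\Lambda,k}\,v_{a,\Lambda}(x-ka/N)\,d\mu(a).$$
Every term vanishes for $x \notin \omega$, and $\|K_N\| \leq \theta^{-1}2^Ne^{2N}$. Moreover,
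$$v-K_Nv=\int\sum_{\Lambda}b_{a,\Lambda}(D)v_{a,\Lambda}\,d\mu(a), \qquad b_{a,\Lambda}(\xi)=1-\sum_{k \in \Lambda}w_{\Lambda,k}e^{-ika \cdot \xi/N}.$$
Take for $Q$ the Taylor polynomial of order $d-1$ at $0$ of $t \mapsto e^{-ita \cdot \xi/N}$. For $\rho \geq 1$, this gives
$$|b_{a,\Lambda}(\xi)| \leq e^{2N}\frac{(2R|\xi|)^d}{d!} \leq e^{2N}\rho^{-\theta N}e^{2R\rho|\xi|}.$$
The last inequality in \eqref{tail}, with $\delta=2R$, now yields \eqref{KN} with $C_0=2\theta^{-1}e^{2+R^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} J.~Apraiz, L.~Escauriaza, \textit{Null-control and measurable sets}, ESAIM Control Optim. Calc. Var. 19 (2013), 239--254.

\bibitem{BEPS} K.~Beauchard, M.~Egidi, K.~Pravda-Starov, \textit{Geometric conditions for the null-controllability of hypoelliptic quadratic parabolic equations with moving control supports}, C. R. Math. Acad. Sci. Paris 358 (2020), 651--700.

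\bibitem{BPS1} K.~Beauchard, K.~Pravda-Starov, \textit{Null-controllability of hypoelliptic quadratic differential equations}, J. \'Ec. polytech. Math. 5 (2018), 1--43.

\bibitem{BPS} K.~Beauchard, K.~Pravda-Starov, \textit{Null-controllability of non-autonomous Ornstein-Uhlenbeck equations}, J. Math. Anal. Appl. 456 (2017), 496--524, arXiv:1607.05433.

\bibitem{BGST} C.~Bombach, F.~Gabel, C.~Seifert, M.~Tautenhahn, \textit{Observability for non-autonomous systems}, arXiv:2203.08469.

\bibitem{Daub} I.~Daubechies, \textit{Ten Lectures on Wavelets}, SIAM, Philadelphia, 1992, Chapter~6.

\bibitem{GS} F.~Gabel, A.~Seelmann, \textit{A unified observability result for non-autonomous observation problems}, arXiv:2307.10716.

\bibitem{Kov} O.~Kovrijkine, \textit{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047.

\bibitem{LR} G.~Lebeau, L.~Robbiano, \textit{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.

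\bibitem{LRM} J.~Le Rousseau, I.~Moyano, \textit{Null-controllability of the Kolmogorov equation in the whole phase space}, J. Differential Equations 260 (2016), 3193--3233.

\bibitem{Marbach} F.~Marbach, \textit{Time-iteration methods for controllability}, arXiv:2602.19272.

\bibitem{Miller05} L.~Miller, \textit{Unique continuation estimates for the Laplacian and the heat equation on non-compact manifolds}, Math. Res. Lett. 12 (2005), 37--47.

\bibitem{Miller10} L.~Miller, \textit{A direct Lebeau-Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B 14 (2010), 1465--1485.

\bibitem{Seidman} T.~I.~Seidman, \textit{How violent are fast controls?}, Math. Control Signals Systems 1 (1988), 89--95.

\end{thebibliography}

\end{document}
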